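\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\def\sech{\operatorname{sech}}
\def\ri{{\rm i}}
\def\re{{\rm e}}
\def\rd{{\rm d}}
\def\D{\mathsf D}
\def\g{\mathsf g}
\def\T{\mathsf T}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\begin{document}
\title{Sliding line solitons with irrational slopes in\\ two-dimensional periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Line solitons near a Bloch-band edge of a two-dimensional periodic potential are constructed rigorously for almost every line slope. Nixon, Akylas and Yang found by formal exponential asymptotics that a line of rational slope is pinned at two positions, and they conjectured that a line of irrational slope can be placed anywhere. We prove this conjecture for all slopes that satisfy Brjuno's condition, at every sufficiently small distance $\epsilon^2$ from a simple nondegenerate band edge. The solitons depend analytically on the position of the line. The potential need only be bounded, and no symmetry is assumed. A central difficulty is resonance between the lattice and the necking mode of the soliton. We avoid it by allowing a ripple of vanishing relative size along the line. We also show that no ripple is needed unless $\epsilon$ lies in a superexponentially thin set. For rational slopes, the same estimates prove that at least two line solitons exist.

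\bigskip

\section{Introduction}

A low-amplitude soliton in a periodic medium is a Bloch wave under a broad envelope. The envelope equation is translation invariant while the medium is not, and the position of the envelope is decided by exponentially small effects. In one dimension these effects select two positions per period \cite{PSK,HAY}. In higher dimensions, fully localized solitons have been constructed under symmetry assumptions that fix the position in advance \cite{DU,IW}.

Nixon, Akylas and Yang \cite{NAY} considered line solitons, which extend along a straight line and decay away from it. For rational slopes they obtained two positions by matched asymptotics, with a constant that is computed numerically. The pinning weakens as the denominator of the slope grows, and this led them to conjecture that every position is allowed when the slope is irrational \cite[Sec.~7]{NAY}. We know of no earlier construction of band-edge line solitons with irrational slope in a genuinely two-dimensional lattice.

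The closest rigorous results concern other problems. Amenoagbadji and Weinstein \cite{AW} study linear waves along irrational line defects, using a lift to three dimensions like the one below. Pol\'a\v cik and Valdebenito \cite{PV} construct partially localized quasiperiodic solutions of elliptic equations whose coefficients do not vary in the quasiperiodic direction. Continuous families of equilibria are known for minimal foliations \cite{Moser} and Frenkel--Kontorova chains \cite{SL}.

Two obstacles arise here. First, the lattice forces an irrational line at a dense set of wavenumbers, so the translation mode of the soliton produces small divisors. Second, the soliton has a necking mode, a neutral periodic modulation of its height, which the lattice can force resonantly. This mode plays no part in the limiting argument of \cite{NAY}. It is also the reason why parameter values are excluded in work on concentration along closed curves \cite{DKW}.

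We treat both obstacles by correcting the soliton and its two modes together. Knowledge of the modes reduces all small divisors to scalar equations with constant coefficients. The use of a symmetry-generated mode for this purpose follows Moser \cite{Moser}, and the nonresonance conditions for the necking mode are those of the theory of lower-dimensional tori \cite{Eliasson}. The linearly convergent iteration is modelled on R\"ussmann and P\"oschel \cite{Russmann,Poschel}, and the band-edge estimates are in the spirit of \cite{BS}. To reach every small amplitude, we start from the rippled envelopes of Dancer \cite{Dancer,ABIK} and use the ripple height to detune the resonance.

\section{Line wavepackets near a band edge}
\label{s:model}

Real stationary states of the nonlinear Schr\"odinger equation satisfy
\begin{equation}
\nabla^2\psi+(\mu-V(x))\psi+\sigma\psi^3=0,\qquad x\in\mathbb R^2,\quad \sigma=\pm1. \label{nls}
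\end{equation}
We take $V$ real, bounded and periodic with respect to a lattice $\Gamma$, whose reciprocal lattice is $\Gamma^*$.

\medskip\noindent\textbf{Assumption 1}\ \ The number $\mu_0$ is a Bloch eigenvalue of $-\nabla^2+V$ at exactly one wavevector $k_0$ modulo $\Gamma^*$, and it is simple there. At $k_0+k$ the band function is $\mu_0+\sigma\,k\cdot\mathsf Mk+O(|k|^3)$, with $\mathsf M$ positive definite.

\medskip
This is the uniqueness assumption and sign rule of \cite{NAY}, with nonzero dispersion in every direction. It holds for every $V$ at the bottom of the spectrum, with $\sigma=1$ \cite{KS}. Complex conjugation gives $-k_0\equiv k_0$, so the Bloch mode $b$ can be taken real, and lattice translations multiply it by $\pm1$. We call functions with the same multipliers $b$-periodic. Inner products in $x$ are cell averages, and $\langle b,b\rangle=1$.

Let $\tau$ and $n$ be the unit tangent and normal of the line, and put $\mu=\mu_0-\sigma\epsilon^2$. The leading-order wavepacket at position $w_0$ is
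\begin{equation}
\psi_{\rm app}(x;w_0)=\epsilon\alpha\,b(x)\sech\frac{\epsilon(n\cdot x-w_0)}{\beta},\qquad
\alpha^2=\frac2{\langle b,b^3\rangle},\quad \beta^2=n\cdot\mathsf Mn. \label{app}
\end{equation}
As in \cite{NAY}, a \emph{line soliton} is a bounded solution that does not decay along the line and tends to zero uniformly as $|n\cdot x|\to\infty$. A \emph{sliding family} consists of pairwise distinct line solitons
\[
\psi(x;w_0)=\epsilon\alpha\,u\big(x,\;k_\star\cdot x,\;\epsilon(n\cdot x-w_0)/\beta\big),\qquad w_0\in\mathbb R .
\]
Here $k_\star$ is a constant vector, and $u(x,\vartheta,W)$ is $b$-periodic in $x$, $2\pi$-periodic in $\vartheta$, and analytic in $(\vartheta,W)$. The family is \emph{flat} if $u$ is independent of $\vartheta$. A sliding family is uncountable, so it cannot be made from lattice translates of finitely many solutions.

Given a basis $\mathbf a_1,\mathbf a_2$ of $\Gamma$, define the slope $\varsigma$ by $\tau\parallel\mathbf a_1+\varsigma\mathbf a_2$, counting $\infty$ as rational. An irrational $\varsigma$ is a \emph{Brjuno number} if its continued-fraction denominators satisfy $\sum q_j^{-1}\log q_{j+1}<\infty$. Almost every number has this property, and so does every algebraic irrational. Let
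\[
N(s)=\min\{|G|:\ G\in\Gamma^*\setminus\{0\},\ |G\cdot\tau|\le s\}.
\]
In integer coordinates, $G\cdot\tau$ is proportional to $m_1+\varsigma m_2$, whose modulus exceeds $1/(2q_j)$ if $G\ne0$ and $|m_2|<q_j$. Hence $N(s)\ge cq_j$ for $s\le c/q_j$, and Brjuno slopes satisfy
\begin{equation}
\int_0^1\frac{\rd s}{sN(s)}<\infty. \label{brjuno}
\end{equation}

\begin{theorem}
Let Assumption 1 hold and fix the slope. There are $c,C,\epsilon_0>0$ with the following properties.
\begin{itemize}
\item[(a)] For a Brjuno slope and every $0<\epsilon<\epsilon_0$, Eq.~\eqref{nls} has a sliding family, and $\sup_{x,w_0}|\psi-\psi_{\rm app}|=o(\epsilon)$ as $\epsilon\to0$.
\item[(b)] For a Brjuno slope and every $\epsilon\in(0,\epsilon_0)\setminus\mathcal E$, there is a flat sliding family with $\sup_{x,w_0}|\psi-\psi_{\rm app}|\le C\epsilon^2$. The exceptional set satisfies
\begin{equation}
\operatorname{meas}\big(\mathcal E\cap(0,\epsilon)\big)\le\exp\big(-cN(C\epsilon)/\epsilon\big),\qquad 0<\epsilon<\epsilon_0. \label{meas}
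\end{equation}
\item[(c)] For a rational slope and every $0<\epsilon<\epsilon_0$, there are at least two line solitons not related by a lattice translation and a change of sign. Each is uniformly within $C\epsilon^2$ of a wavepacket \eqref{app}.
\end{itemize}
\end{theorem}

For irrational slopes $N(s)\to\infty$ as $s\to0$, so \eqref{meas} decays faster than any exponential in $1/\epsilon$. For quadratic irrationals it gives $\re^{-c/\epsilon^2}$.

To simplify the proof, substitute $x=\mathsf M^{1/2}O\tilde x$, where $O$ is orthogonal with second column $\mathsf M^{1/2}n/\beta$. Then $n\cdot x=\beta\tilde x_2$. We drop the tildes and rescale $w_0$. The line is now horizontal, and $N$ changes only by constant factors in its argument and value. The operator $\sigma(\nabla^2+\mu_0-V)$ becomes
\[
P=\nabla\cdot\g\nabla+Q(x),
\]
with $\g$ constant, symmetric and definite. Its Bloch eigenvalue near zero is $-|k|^2+O(|k|^3)$. For parameters $\Omega\in[1,2]$ and $t$ near $1$, put
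\[
\D=(\epsilon^{-1}\partial_{x_1}+\Omega\partial_\vartheta,\ \epsilon^{-1}\partial_{x_2}+\partial_W),\quad
\cP=\D\cdot\g\D+\epsilon^{-2}Q,\quad B=(\g\D)_1,\quad \gamma=\g_{11}.
\]
If a real function $u(x,\vartheta,W)$ satisfies
\begin{equation}
F(u):=\cP u-t^2u+\alpha^2u^3=0, \label{F}
\end{equation}
then
\begin{equation}
\psi(x;w_0)=\epsilon\alpha\,u\big(x,\epsilon\Omega x_1,\epsilon(x_2-w_0)\big) \label{leaf}
\end{equation}
solves \eqref{nls} with $\mu=\mu_0-\sigma t^2\epsilon^2$ for every $w_0$. The linearization of $F$ is $L=\cP-t^2+3\alpha^2u^2$.

Since $\langle b,\nabla b\rangle=0$, there are real $b$-periodic functions $\nu_j\perp b$ with $P\nu_j=-2(\g\nabla)_jb$. Both $b$ and $\nu_j$ are $C^1$ by elliptic regularity. Second-order perturbation theory for the Bloch eigenvalue gives
\begin{equation}
\langle b,\chi_{ij}+\chi_{ji}\rangle=2\delta_{ij},\qquad \chi_{ij}:=\g_{ij}b+2(\g\nabla)_i\nu_j . \label{chi}
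\end{equation}

\section{Estimates in the wavenumber domain}

We need norms in which \eqref{F} behaves uniformly as $\epsilon\to0$. Write
$u=\int\widehat u(x;\zeta)\re^{\ri(l\vartheta+KW)}\rd\zeta$,
where $\zeta=(l,K)\in\mathbb Z\times\mathbb R$ and the integral includes the sum over $l$. Set
\[
u_\zeta(x)=\re^{\ri\epsilon(l\Omega x_1+Kx_2)}\widehat u(x;\zeta).
\]
Then $\D$ acts on $u_\zeta$ as $\epsilon^{-1}\nabla$, and products become convolutions in $\zeta$. Let $k$ be a shortest vector congruent to $\epsilon(l\Omega,K)$ modulo $\Gamma^*$. For $b$-periodic $u$, decompose $f=u_\zeta$ as $\re^{\ri k\cdot x}(f_0b+f^\perp)$ with $f^\perp\perp b$, and define the cell norms
\[
|f|_\pm^2=(1+|k|^2/\epsilon^2)^{\pm1}|f_0|^2+\epsilon^{\mp2}\|f^\perp\|_{H^{\pm1}}^2,\qquad |f|_0=\|f\|_{L^2}.
\]
They satisfy
\begin{equation}
c\|f\|_{H^1}\le|f|_+\le C\epsilon^{-1}\|f\|_{H^1},\qquad |f|_-\le C|f|_0. \label{cell}
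\end{equation}
When $|k|$ is bounded below, $|f|_\pm$ is equivalent to $\epsilon^{\mp1}\|f\|_{H^{\pm1}}$.

A small absolute constant $r_0$ will be fixed in Lemma~\ref{l:eff}. For $0\le r\le r_0$ let
\[
\varpi_r(\zeta)=(1+|l|)(1+r_0|K|)\re^{r(|l|+|K|)},\qquad
\|u\|_{X^\bullet_r}^2=\int\varpi_r^2\,|u_\zeta|_\bullet^2\,\rd\zeta,\quad \bullet\in\{+,0,-\}.
\]
Thus $X_r^+\subset X_r^0\subset X_r^-$. We omit $r$ when it is not changing. Constants are independent of $r$, $\Omega$ and small $\epsilon$. The pairing $\langle u,v\rangle$ is the integral of $\bar uv$ over $W$, averaged over $x$ and $\vartheta$. It is bounded on $X_0^+\times X_0^-$. With respect to it, $L$ is symmetric and $B,\partial_W,\partial_\vartheta$ are skew.

For $\Gamma$-periodic functions $A(x,\vartheta,W)$, define $S_r^n$ in the same way from the cell norm $\|(1-\epsilon^{-2}\nabla^2)^{n/2}A_\zeta\|_{L^2}$. An \emph{envelope} is an element of $S^3_{r_0}$ that does not depend on $x$. Its norm does not depend on $\epsilon$.

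Functions that vary only along the line are built from
\[
e_{G,l}=\re^{\ri(G\cdot x+l\vartheta-G_2W/\epsilon)},\qquad
\D e_{G,l}=(\ri\Theta_{G,l},0)\,e_{G,l},\qquad \Theta_{G,l}=G_1/\epsilon+l\Omega,
\]
where $G\in\Gamma^*$. A \emph{modulation} is a sum $c=\sum c_{G,l}e_{G,l}$ over $|\Theta_{G,l}|\le4$. Modulations form a space $\cC_r$ with
\[
\|c\|^2=\sum\varpi_r(l,-G_2/\epsilon)^2|c_{G,l}|^2 .
\]
We write $c'=\D_1c$, so that $\|c'\|\le4\|c\|$. Since $|G_1|/\epsilon\le2|l|+4$, the modes of a modulation satisfy
\begin{equation}
|l|+|G_2|/\epsilon\ge|G|/(4\epsilon). \label{far}
\end{equation}

\begin{lemma}\label{l:basic}
(i) The operators $\cP-1$ and $B$ are bounded from $X^+$ to $X^-$, and $\cP-1$ has a bounded inverse.

(ii) The product $X^+\times X^+\times X^+\to X^0$ is bounded. Envelopes are bounded multipliers on $X^0$ and $S^n$, and modulations are bounded multipliers on $X^\bullet$ and $S^n$, for $0\le n\le3$.
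\end{lemma}

\begin{proof}
(i) It suffices to treat $P(k)-\epsilon^2$ for each $k$, where $P(k)=P+2\ri k\cdot\g\nabla-k\cdot\g k$. If $|k|$ is bounded below, Assumption 1 and compactness show that $P(k):H^1\to H^{-1}$ is uniformly invertible.

For small $k$, use blocks along $b$ and its complement. The scalar block is $-k\cdot\g k-\epsilon^2$, the off-diagonal blocks are $O(|k|)$, and the remaining block is uniformly invertible. By \eqref{chi}, the Schur complement is $-|k|^2-\epsilon^2+O(|k|^3+\epsilon^2|k|^2)$. Dividing the first row and column by $(|k|^2+\epsilon^2)^{1/2}$ therefore gives a matrix that is uniformly bounded and uniformly invertible. This is the assertion for $\cP-1$. The scalar block of $B$ is $O(|k|/\epsilon)$ and its other blocks are $O(1/\epsilon)$, so $B$ is bounded too.

(ii) The weight satisfies
\[
\int\varpi_r(\zeta')^{-2}\varpi_r(\zeta-\zeta')^{-2}\rd\zeta'\le C\varpi_r(\zeta)^{-2}.
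\]
By Cauchy--Schwarz, $L^2(\varpi_r^2\rd\zeta)$ is a convolution algebra. Together with $H^1\subset L^6$ on a cell and Leibniz's rule, this proves the first two claims. For modulations,
\[
(e_{G,l}u)_\zeta=\re^{\ri\epsilon\Theta_{G,l}x_1}u_{\zeta-(l,-G_2/\epsilon)} .
\]
The exponential moves $k$ by at most $4\epsilon$, which changes each cell norm by a bounded factor. The points $(l,-G_2/\epsilon)$ are $1$-separated, because two modes with equal $l$ have $|G_1-G_1'|\le8\epsilon$ and hence $|G_2-G_2'|\ge c$. The inequality for the weight thus holds with a sum over these points, and the same argument applies.
\end{proof}

We next relate \eqref{F} to the envelope equation and its linearization,
\begin{equation}
\D^2A_*-t^2A_*+2A_*^3=0,\qquad \Lambda=\D^2-t^2+6A_*^2, \label{env}
\end{equation}
where $\D^2=\D_1^2+\D_2^2$. Let $\cJ A=bA+\epsilon\,\nu\cdot\D A$. We write $f\simeq g$ when $\|f-g\|_{X^-}$ is at most $C\epsilon$ times the norm of the data.

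\begin{lemma}\label{l:hom}
The maps $A\mapsto\cJ A$ and $A\mapsto\epsilon\nu_1A$ are bounded from $S^2$ to $X^+$. If $g(x)$ is bounded and $b$-periodic, then
\begin{equation}
gA\simeq\langle b,g\rangle\,bA,\qquad A\in S^1. \label{avg}
\end{equation}
If an envelope $A_*$ solves \eqref{env} and $u=\cJ A_*$, then $F(u)\simeq0$, and for $A\in S^3$,
\begin{equation}
L\cJ A\simeq b\Lambda A,\quad
2B\cJ A+L(\epsilon\nu_1A)\simeq2b\D_1A,\quad
\gamma\cJ A+2B(\epsilon\nu_1A)\simeq bA. \label{three}
\end{equation}
\end{lemma}

\begin{proof}
Split $A_\zeta$ into a multiple of $\re^{\ri k\cdot x}$ and a remainder $\tilde A$. The wavevectors in $\tilde A$ are bounded away from zero, so $\|\tilde A\|_{H^1}\le C\epsilon\|\epsilon^{-1}\nabla A_\zeta\|_{L^2}$. Apply the definition of $|\cdot|_\pm$ to the first part and \eqref{cell} to the second. This gives \eqref{avg} and $\|bA\|_{X^+}\le C\|A\|_{S^1}$. The terms with a factor $\epsilon\nu_j$ are bounded by \eqref{cell}.

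The equations for $b$ and $\nu_j$ cancel all negative powers of $\epsilon$ in
\begin{gather*}
\cP\cJ A=\sum\chi_{ij}\D_i\D_jA+\epsilon\,\nu\cdot\D(\D\cdot\g\D)A,\\
2B\cJ A+\cP(\epsilon\nu_1A)\simeq\sum(\chi_{1j}+\chi_{j1})\D_jA,\qquad
\gamma\cJ A+2B(\epsilon\nu_1A)\simeq\chi_{11}A .
\end{gather*}
The remaining claims follow from \eqref{avg}, \eqref{chi} and $\alpha^2\langle b,b^3\rangle=2$.
\end{proof}

\section{Translation and necking modes}

The operator $\cH=\partial_W^2-1+6\sech^2W$ has spectrum $(-\infty,-1]\cup\{0,3\}$. Its eigenfunctions are the translation mode $y_0=\partial_W\sech W$ and the necking mode $z_0=\sech^2W$. They are the only obstructions to inverting $\Lambda_0=\D^2-1+6\sech^2W$.

\begin{lemma}\label{l:eff}
If $r_0$ is small, every $g\in S^1$ can be written as $g=\Lambda_0h+py_0+qz_0$. Here $(h,p,q)\in S^3\times\cC\times\cC$ depends linearly and boundedly on $g$, and $p,q$ contain only modes with $|\Theta_{G,l}|\le2$.
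\end{lemma}

\begin{proof}
Expand $g=\sum e_{G,l}\,g_{G,l}(W)$ over all $(G,l)$, and abbreviate $\Theta=\Theta_{G,l}$. Then
\[
\|g\|_{S^n}^2=\sum\int\varpi_r(l,K-G_2/\epsilon)^2(1+\Theta^2+K^2)^n|\widehat g_{G,l}(K)|^2\rd K,
\]
and $\Lambda_0$ acts on each term as $\cH-\Theta^2$. Let $\Pi$ be the orthogonal projection onto ${\rm span}(y_0,z_0)$ if $|\Theta|\le2$, and let $\Pi=0$ otherwise. In both cases $\cH-\Theta^2-4\Pi\le-1$ on $L^2(\mathbb R)$.

In the variable $K$, the operator $U=6\sech^2W-4\Pi$ has a kernel bounded by $C\re^{-|K-K'|}$. The logarithm of the weight has Lipschitz constant at most $2r_0$ in $K$. By Schur's test, conjugation with the weight changes $U$ by $O(r_0)$ in norm. For small $r_0$, the equation
\[
(\cH-\Theta^2-4\Pi)h_{G,l}=g_{G,l}
\]
is therefore solvable in the weighted $L^2$ space, with bound $2$. Using $h_{G,l}=(\partial_W^2-1-\Theta^2)^{-1}(g_{G,l}-Uh_{G,l})$ twice gives the $S^3$ bound.

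Finally, set $p_{G,l}y_0+q_{G,l}z_0=-4\Pi h_{G,l}$. These coefficients are at most $C\int\re^{-|K|}|\widehat h_{G,l}|\rd K$. Since $\varpi_r(l,-G_2/\epsilon)\le\re^{2r_0|K|}\varpi_r(l,K-G_2/\epsilon)$, Cauchy--Schwarz bounds $p$ and $q$ in $\cC$.
\end{proof}

In the lattice, we represent a mode by a real \emph{pair} $(Z,\tilde Z)\in X^+\times X^+$ and a constant $\lambda\ge0$. For a modulation $c$ we have $L(ch)=cLh+2c'Bh+\gamma c''h$. Hence
\begin{equation}
L(cZ+c'\tilde Z)=\cA_Z(c''+\lambda c)+cE_Z+c'\tilde E_Z, \label{key}
\end{equation}
where
\begin{gather*}
\cA_Zq=q(\gamma Z+2B\tilde Z)+\gamma q'\tilde Z,\\
E_Z=LZ-\lambda(\gamma Z+2B\tilde Z),\qquad \tilde E_Z=L\tilde Z+2BZ-\lambda\gamma\tilde Z .
\end{gather*}
We call $E_Z$ and $\tilde E_Z$ the \emph{defects} of the pair. When they vanish, \eqref{key} reduces $Lh=\cA_Zq$ to the scalar equation $c''+\lambda c=q$. For two pairs $(Y,\tilde Y)$ and $(Z,\tilde Z)$, define
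\[
\cM(v,p,q)=Lv+\cA_Yp+\cA_Zq,\qquad \cM:X^+\times\cC\times\cC\to X^-.
\]
The same definitions apply to pairs of envelopes, with $(L,B,\gamma)$ replaced by $(\Lambda,\D_1,1)$. We denote the resulting operators by $\cA^0$ and $\cM^0:S^3\times\cC\times\cC\to S^1$.

\begin{lemma}\label{l:lift}
Let a real envelope $A_*$ solve \eqref{env}. Let $(y,\tilde y)$ and $(z,\tilde z)$ be pairs of envelopes with constants $0$ and $\lambda$ and with zero defects. Suppose that $\lambda=0$ or $\tilde y=\tilde z=0$, and that $\cM^0$ has a bounded right inverse. Put
\[
u=\cJ A_*,\quad Y=\cJ y,\quad\tilde Y=\cJ\tilde y+\epsilon\nu_1y,\quad Z=\cJ z,\quad\tilde Z=\cJ\tilde z+\epsilon\nu_1z .
\]
Then $F(u)$ and the four defects are $O(\epsilon)$ in $X^-$, and $\cM$ has a bounded right inverse. Moreover, $\langle Y,\cA_Z1\rangle=\langle y,\cA_z^01\rangle+O(\epsilon)$, and likewise for the other three combinations of the pairs.
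\end{lemma}

\begin{proof}
From \eqref{three} and $\lambda\tilde z=0$ we get $E_Z\simeq b(\Lambda z-\lambda z)=0$ and $\tilde E_Z\simeq b(\Lambda\tilde z+2\D_1z)=0$. Also,
\begin{align}
\cA_Zq+L(q\,\epsilon\nu_1\tilde z)\simeq{}&q\big[\gamma\cJ z+2B(\epsilon\nu_1z)+2B\cJ\tilde z+L(\epsilon\nu_1\tilde z)\big]\notag\\
&+q'\big[\gamma\cJ\tilde z+2B(\epsilon\nu_1\tilde z)\big]\ \simeq\ b\,\cA^0_zq . \label{liftA}
\end{align}
The same holds for $Y$. Pairing \eqref{liftA} at $q=1$ with $Y$ or $Z$ proves the last claim, since either $\tilde y=\tilde z=0$ or $LY\simeq LZ\simeq0$.

Given $f\in X^-$, let $v_0=(\cP-1)^{-1}f$. By the definition of $|\cdot|_+$, we can write $v_0=bA+\tilde v$ with $\|A\|_{S^1}\le C\|f\|$ and $\|\tilde v\|_{X^0}\le C\epsilon\|f\|$. Then \eqref{avg} gives
\[
Lv_0\simeq f+bg,\qquad g=(1-t^2+6A_*^2)A\in S^1 .
\]
Solve $\cM^0(h,p,q)=-g$, and put $v=v_0+\cJ h+\epsilon\nu_1(p\tilde y+q\tilde z)$. By \eqref{three} and \eqref{liftA}, $\cM(v,p,q)\simeq f$. A Neumann series removes the error, without enlarging the set of modes that can occur in $p$ and $q$.
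\end{proof}

\section{Flat and rippled wavepackets}

A \emph{state} consists of a real $u\in X^+$, a number $\omega\ge0$, a pair $(Y,\tilde Y)$ with $Y=\partial_Wu$ and constant $0$, and a pair $(Z,\tilde Z)$ with constant $\omega^2$.

For $\theta\in\{0,\omega\}$, conjugation by $\re^{\ri\epsilon\theta x_1}$ turns $L$ into $L_\theta=L+2\ri\theta B-\gamma\theta^2$. Identity \eqref{key} holds for $L_\theta$ if primes, including the one in $\cA$, are read as $\D_1+\ri\theta$. We use this reading whenever a shift $\theta$ is present, and write $\cM_\theta$ for the shifted $\cM$.

A pair is \emph{resonant} for $\theta$ if its constant equals $\theta^2$. Taking $c=1$ in \eqref{key} then gives an approximate null vector,
\begin{equation}
\Phi=Z+\ri\theta\tilde Z,\qquad L_\theta\Phi=E_Z+\ri\theta\tilde E_Z . \label{null}
\end{equation}
Let $\T_\theta$ be the matrix of the numbers $\langle\Phi,\cA1\rangle$, where $\Phi$ and $\cA$ each range over the resonant pairs. Since $B$ is real and skew, its diagonal entries satisfy
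\begin{equation}
\langle\Phi,\cA_Z1\rangle=\langle Z,\gamma Z+2B\tilde Z\rangle+\gamma\theta^2\langle\tilde Z,\tilde Z\rangle,\qquad
\langle\Phi,(\partial_\theta L_\theta)\Phi\rangle=-2\theta\langle\Phi,\cA_Z1\rangle . \label{twist}
\end{equation}

We now construct two starting states. Each has the following properties, uniformly in $\epsilon$ and for $\theta\in\{0,\omega\}$:
\begin{itemize}
\item[(S1)] $F(u)$ and the four defects are $O(\epsilon)$ in $X^-_{r_0}$;
\item[(S2)] $\cM_\theta$ has a bounded right inverse for each $r\le r_0$, and $\T_\theta$ has a bounded inverse.
\end{itemize}
By Lemma~\ref{l:basic}, (S2) at width $r$ persists for all states within a fixed small $X_r^+$-distance.

\medskip\noindent\emph{The flat case.} Here all functions are independent of $\vartheta$. Apply the formulas of Lemma~\ref{l:lift} to
\[
A_*=t\sech tW,\quad y=\partial_WA_*,\quad z=\sech^2tW,\quad\tilde y=\tilde z=0,\quad\omega=\sqrt3\,t .
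\]
Then (S1) holds, $\T_0=\langle y,y\rangle+O(\epsilon)$, and $\T_\omega=\langle z,z\rangle+O(\epsilon)$.

To obtain the right inverses, take $t=1$ and temporarily allow $\vartheta$-dependence, with $\Omega=\sqrt3$. Lemmas~\ref{l:eff} and \ref{l:lift} give a right inverse of $\cM$. The operator $\cM$ preserves each harmonic $\re^{\ri l\vartheta}$, so projection onto $l=0$ and $l=1$ gives right inverses of $\cM_0$ and $\cM_{\sqrt3}$. In the second case the modes satisfy $|\Theta_{G,0}|\le2+\sqrt3<4$, as required.

In the flat case we regard all objects as functions of $t$ on a subset of $[1-t_0,1]$, and \emph{every norm means the supremum plus the Lipschitz constant in $t$}. The product estimates are unchanged. Property (S1) holds in this sense because the remainders in Lemma~\ref{l:hom} are bounded multilinear expressions in envelopes that are smooth in $t$. For a small fixed $t_0$, (S2) holds as well. Indeed, if $\mathcal R$ is the right inverse at $t=1$, we use $\mathcal R[\cM_\theta(t)\mathcal R]^{-1}$.

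\medskip\noindent\emph{The rippled case.} Here $t=1$, $\omega=0$, and every state has $Z=\partial_\vartheta u$. The appendix gives solutions
\[
A_*=\sech W+\varrho\,z_0\cos\vartheta+O(\varrho^2),\qquad \Omega=\Omega(\varrho),
\]
of \eqref{env}, with $\rd\Omega/\rd\varrho<0$ for small $\varrho>0$. It also verifies the hypotheses of Lemma~\ref{l:lift} for $y=\partial_WA_*$ and $z=\partial_\vartheta A_*$, and shows that the envelope version of $\T_0$ is invertible. Fix a small $\varrho_0$. Then (S1) and (S2) hold for $\varrho\in[\varrho_0,2\varrho_0]$, with constants that may depend on $\varrho_0$.

\section{Iteration through the small divisors}

Both cases are handled by one iteration. Set
\[
\eta_j=2^{-j}\eta_0,\qquad \xi_j=2^{j/8},
\]
where $\eta_0$ is a fixed large multiple of $\epsilon^{1/2}$. Let $N_*=N(4\epsilon)$ in the flat case and $N_*=\min_{G\ne0}|G|$ in the rippled case. With a constant $M$ to be chosen below, define
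\[
J=\Big\lfloor\frac{r_0N_*}{48M\epsilon}\Big\rfloor,\qquad
R_j=\begin{cases}N_*,&j<J,\\ \min\{N(\epsilon/\xi_j),\ \xi_j^{1/4}\},&j\ge J,\end{cases}\qquad
\delta_j=\frac{4M\epsilon}{R_j}+\frac{c_1}{\xi_j},
\]
where $c_1\sum\xi_j^{-1}=r_0/12$. The widths are $r_{j+1}=r_j-2\delta_j$.

The terms $4M\epsilon/R_j$ with $j<J$ add up to at most $r_0/12$. Since $N$ is monotone, those with $j\ge J$ add up to at most
\[
CM\epsilon\Big(1+\int_0^1\frac{\rd s}{sN(s)}\Big).
\]
By \eqref{brjuno}, this is also at most $r_0/12$ for small $\epsilon$. Hence $r_j\ge r_0/2$ for all $j$. This is the only use of Brjuno's condition.

The induction hypothesis at step $j$ is that, at width $r_j$,
\begin{equation}
\|F(u)\|\le\eta_j^2,\qquad \|E_Y\|,\ \|\tilde E_Y\|,\ \|E_Z\|,\ \|\tilde E_Z\|\le\eta_j, \label{hyp}
\end{equation}
and that the state is within $\eta_0^{1/2}$ of the starting state. It holds at $j=0$ by (S1). We also impose the nonresonance condition
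\begin{equation}
|\Theta_{G,l}+m\omega|\ge\xi_j^{-1}\qquad\text{for }0<|G|<R_j,\quad|\Theta_{G,l}|\le4,\quad m=0,\pm1,\pm2, \label{nr}
\end{equation}
where $l=0$ in the flat case. In the rest of this section, $C$ is independent of $j$ and $M$.

\begin{lemma}\label{l:inv}
Assume the induction hypothesis and \eqref{nr}, and let $\theta\in\{0,\omega\}$. For each $f\in X^-_{r_j}$ there is $h$ with $\|h\|_{X^+_{r_j}}\le C\xi_j^3\|f\|$ and
\[
\|L_\theta h-f\|_{X^-_{r_j-\delta_j}}\le C(\re^{-M}+\xi_j^3\eta_j)\|f\|+C\sum|\langle\Phi,f\rangle| .
\]
The sum is over the resonant pairs. If $\theta=0$ and $f$ is real, then $h$ can be taken real.
\end{lemma}

\begin{proof}
By (S2), $f=L_\theta v+\cA_Yp+\cA_Zq$, with $v,p,q$ bounded by $C\|f\|$. Split $p=p^0+p^<+p^>$. Here $p^>$ contains the modes with $|G|\ge R_j$, and $p^0$ is the constant mode if the pair is resonant and zero otherwise. Split $q$ in the same way. By \eqref{far}, $p^>$ and $q^>$ have norm at most $C\re^{-M}\|f\|$ at width $r_j-\delta_j$.

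Solve $c''=p^<$ and $d''+\omega^2d=q^<$ mode by mode. The divisors are
\[
-(\Theta_{G,l}+\theta-\sqrt\lambda)(\Theta_{G,l}+\theta+\sqrt\lambda),\qquad \lambda\in\{0,\omega^2\}.
\]
For $G\neq0$, both factors are controlled by \eqref{nr}. For the retained modes with $G=0$, they are bounded away from zero. Thus $\|c\|+\|d\|\le C\xi_j^3\|f\|$, where the third power allows for the Lipschitz constant in $t$.

Put $h=v+cY+c'\tilde Y+dZ+d'\tilde Z$. By \eqref{key}, at width $r_j-\delta_j$,
\[
L_\theta h-f=-\cA_Yp^0-\cA_Zq^0+O\big((\re^{-M}+\xi_j^3\eta_j)\|f\|\big).
\]
Pair this equation with each resonant $\Phi$. By \eqref{null}, $\langle\Phi,L_\theta h\rangle=\langle L_\theta\Phi,h\rangle=O(\xi_j^3\eta_j\|f\|)$. Inverting $\T_\theta$ now gives the required bound on $p^0$ and $q^0$. For the last claim, take real parts.
\end{proof}

We now make three corrections, marking new quantities by a subscript $+$. Each correction applies Lemma~\ref{l:inv} to the old state. Below, $\partial$ stands for $\partial_W$ or $\partial_\vartheta$. It costs a factor $\delta_j^{-1}\le C\xi_j$ when the width is reduced by $\delta_j$.

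\emph{The soliton.} Translation invariance gives $\langle\partial u,F(u)\rangle=0$. Take $\theta=0$ and $f=F(u)$, and set $u_+=u-h$. At width $r_j-\delta_j$,
\[
\|u_+-u\|\le C\xi_j^3\eta_j^2,\qquad
\|F(u_+)\|\le C(\re^{-M}+\xi_j^3\eta_j+\xi_j^6\eta_j^2)\eta_j^2 .
\]
Set $Y_+=\partial_Wu_+$, and in the rippled case $Z_+=\partial_\vartheta u_+$. These functions change by at most $C\xi_j^4\eta_j^2$. Their new defects $L_+\partial u_+=\partial F(u_+)$ are at most $C\xi_j\eta_j^2$ at width $r_{j+1}$.

\emph{The pairs with constant zero.} We have
\[
\langle\partial u,\tilde E_Y\rangle=\langle\partial F(u),\tilde Y\rangle-2\langle u,\partial B\partial_Wu\rangle=O(\eta_j^2).
\]
The second term vanishes because $\partial B\partial_W$ is a product of three commuting real skew operators. The first is estimated at width zero, so no factor $\xi_j$ appears. Take $\theta=0$ and $f=\tilde E_Y$, and set $\tilde Y_+=\tilde Y-h$. The new defect is
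\[
(f-Lh)+(L_+-L)\tilde Y_++2B(Y_+-Y)=O\big((\re^{-M}+\xi_j^4\eta_j)\eta_j\big).
\]
In the rippled case, $\tilde Z$ is corrected in the same way, with $\partial_\vartheta$ in place of $\partial_W$.

\emph{The necking pair in the flat case.} Let $\Phi=Z+\ri\omega\tilde Z$, and define
\[
\omega_+=\omega+\frac{\langle\Phi,L_\omega\Phi\rangle}{2\omega\T_\omega},\qquad
f=L_\omega\Phi+(\omega_+-\omega)(\partial_\omega L_\omega)\Phi .
\]
The number $\omega_+$ is real, because $L_\omega$ is symmetric and $\T_\omega$ is real. By \eqref{null} and \eqref{twist}, both $\omega_+-\omega$ and $f$ are $O(\eta_j)$, and $\langle\Phi,f\rangle=0$. Take $\theta=\omega$, and define real $Z_+,\tilde Z_+$ by $Z_++\ri\omega_+\tilde Z_+=\Phi-h$. Then
\[
(L_+)_{\omega_+}(\Phi-h)=f-L_\omega h+O(\xi_j^3\eta_j^2)=O\big((\re^{-M}+\xi_j^3\eta_j)\eta_j\big).
\]
By \eqref{null}, this bounds both new defects.

Since $\xi_j^4\eta_j=2^{-j/2}\eta_0$, every bound in \eqref{hyp} has been multiplied by at most $C(\re^{-M}+\eta_0)$. Choose first $M$ and then $\epsilon$ so that this factor is at most $1/4$. Then \eqref{hyp} holds at step $j+1$. The total change in the state is at most $C\sum\xi_j^4\eta_j\le C\eta_0<\eta_0^{1/2}$, which closes the induction.

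The changes in $u$ add up to at most $C\sum\xi_j^3\eta_j^2\le C\epsilon$. Thus, if \eqref{nr} holds at every step, the iteration converges to a real $u$ with
\begin{equation}
F(u)=0,\qquad \|u-\cJ A_*\|_{X^+_{r_0/2}}\le C\epsilon. \label{limit}
\end{equation}

\section{Exclusion of resonances and true line solitons}
\label{s:true}

Condition \eqref{nr} is empty for $j<J$, by the choice of $N_*$. For $j\ge J$, it holds when $l=0$ and $m\omega=0$, because $R_j\le N(\epsilon/\xi_j)$. The other conditions involve at most $CR_j^2\le C\xi_j^{1/2}$ vectors $G$. We show that each $G$ excludes a parameter set of measure at most $C/\xi_j$.

In the flat case, we discard at step $j$ the values of $t$ that violate \eqref{nr}. The function $\omega(t)-\sqrt3\,t$ has Lipschitz constant at most $\eta_0^{1/2}$, so $|\omega(t)-\omega(t')|\ge|t-t'|$. Each $G$ and $m\ne0$ therefore removes a set of diameter at most $2/\xi_j$.

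In the rippled case, \eqref{nr} is a condition on $\Omega\in[1,2]$ alone. For a given $G$, put $X=|G_1|/\epsilon$. Only integers $l\ne0$ with $(X-1)/2\le|l|\le X+1$ can violate it. Each removes an interval of length $2/(|l|\xi_j)$, and these lengths add up to at most $C/\xi_j$.

In both cases the total excluded measure is at most
\begin{equation}
C\sum_{j\ge J}\xi_j^{-1/2}\le C\re^{-cN_*/\epsilon}. \label{total}
\end{equation}

For the remaining parameters we return to physical space. Elliptic regularity on a cell gives
\[
\|f\|_{L^\infty}\le C\|f\|_{H^2}\le C(\|f\|_{L^2}+\|Pf\|_{L^2}),
\]
uniformly in $k$. Apply this to $f=(u-bA_*)_\zeta$. We have $Pu_\zeta=\epsilon^2(t^2u-\alpha^2u^3)_\zeta$, and $\epsilon^2\cP(bA_*)=O(\epsilon)$ in $X^0$. Hence \eqref{limit} and Cauchy--Schwarz give
\begin{equation}
\int\re^{r_0(|l|+|K|)/2}\,\|(u-bA_*)_\zeta\|_{H^2}\,\rd\zeta\le C\epsilon. \label{sup}
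\end{equation}
The integral $\psi=\epsilon\alpha\int u_\zeta\,\re^{-\ri\epsilon Kw_0}\rd\zeta$, which is \eqref{leaf}, thus converges in $H^2_{\rm loc}$ and solves \eqref{nls}. Estimate \eqref{sup} also shows that $u$ is analytic in $(\vartheta,W)$, and that $u-bA_*$ and its $W$-derivative are uniformly $O(\epsilon)$. By the Riemann--Lebesgue lemma, $u\to0$ uniformly as $|W|\to\infty$. So each $\psi(\cdot;w_0)$ is a line soliton.

These solitons are distinct, even up to sign. Suppose that $\psi(\cdot;w_0)=\pm\psi(\cdot;w_0')$, and evaluate on a set $x_*+\Gamma$ with $b(x_*)\ne0$. The $W$-coordinates of its points are $O(\epsilon)$-dense. A point near the crest shows that the sign is positive and $\epsilon|w_0-w_0'|<1/4$. At a point with $W$ near $1$, the profile is strictly monotone in $W$, which forces $w_0=w_0'$.

\emph{Proof of (a).} As $\varrho$ ranges over $[\varrho_0,2\varrho_0]$, $\Omega(\varrho)$ covers an interval whose length does not depend on $\epsilon$. By \eqref{total}, this interval contains an admissible value for every small $\epsilon$. The resulting family differs from $\psi_{\rm app}$ by at most $C\varrho_0\epsilon+C(\varrho_0)\epsilon^2$, where the first constant is independent of $\varrho_0$. Letting $\varrho_0$ tend to zero sufficiently slowly with $\epsilon$ proves (a).

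\emph{Proof of (b).} A retained value of $t$ gives a flat family whose true small parameter is $t\epsilon$, with error $O(\epsilon^2)$. Cover $(0,\epsilon]$ by the intervals $[\epsilon_{i+1},\epsilon_i]$, $i\ge1$, where $\epsilon_i=(1-t_0)^{i-1}\epsilon$. By \eqref{total} and the monotonicity of $N$, the values for which no such family exists have measure at most
\[
C\sum_i\epsilon_i\,\re^{-cN(4\epsilon_i)/\epsilon_i}\le C\epsilon\,\re^{-cN(4\epsilon)/\epsilon}.
\]
In the original coordinates, this gives \eqref{meas}.

\section{Line solitons with rational slopes}

For a rational slope and small $\epsilon$, the inequality $|G_1|\le4\epsilon$ forces $G_1=0$. Such vectors are the multiples of a primitive vector $G^*$. We use the flat starting state with $t=1$, so every modulation has $c'=0$.

By \eqref{key} and \eqref{liftA}, $\cA_Zq\simeq L(qZ/3)$ and $\cA_Yp\simeq pby_0$. Hence $(v,p)\mapsto Lv+pby_0$ has a bounded right inverse, which we may take real. By (S1) and the contraction principle, there are real $u=\cJ\sech W+O(\epsilon)$ in $X^+_{r_0}$ and $p=O(\epsilon)$ in $\cC_{r_0}$ such that
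\[
F(u)+pby_0=0 .
\]
On $W=\epsilon(x_2-w_0)$ we have $e_{G,0}=\re^{\ri G_2w_0}$. There $p$ reduces to the number
\[
p(w_0)=\sum p_{G,0}\,\re^{\ri G_2w_0},
\]
which has period $2\pi/|G^*|$ in $w_0$. The estimates of Sec.~\ref{s:true} still apply, and \eqref{leaf} is a line soliton whenever $p(w_0)=0$.

Let $\rho_G=\langle\partial_Wu,e_{G,0}by_0\rangle$. Then $\rho_0=\langle y_0,y_0\rangle+O(\epsilon)$, and the exponential weights give $|\rho_G|\le C\re^{-r_0|G|/\epsilon}$. The real function $\rho(w_0)=\sum\rho_G\re^{-\ri G_2w_0}$ is therefore positive. The mean of $p\rho$ over a period is
\[
\sum p_{G,0}\,\rho_G=-\langle\partial_Wu,F(u)\rangle=0 .
\]
So $p$ vanishes identically or changes sign, and it has at least two zeros per period. A lattice translation shifts $w_0$ by a multiple of $2\pi/|G^*|$ and may change the sign of $\psi$. Since different positions give different functions even up to sign, the two solitons are inequivalent. This proves (c).

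\section{Conclusion}

We have shown that the lattice does not pin low-amplitude line solitons whose slope is a Brjuno number. For every small amplitude they exist at all positions and form an analytic family. This proves the conjecture of \cite{NAY} for almost every slope. Outside the thin set \eqref{meas}, the solitons have exactly the form considered there, with a single slow variable. On that set, our construction adds a ripple of relative size $o(1)$ along the line.

For rational slopes, the existence of two solitons no longer rests on formal matching or on a computed constant. We have not proved that there are exactly two, and the formula for their positions in \cite{NAY} remains a formal result. We also leave open the irrational slopes that fail Brjuno's condition, whether the ripple is ever necessary, and continuity of the families in $\epsilon$. No claim is made about stability in time.

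\begin{center}
\section*{Appendix: Rippled envelopes}
\end{center}

The bifurcation of periodically modulated solutions from $\sech W$ is known \cite{Dancer,ABIK}. Here we derive it in our spaces, together with the properties used above. For $x$-independent functions and $t=1$, Eq.~\eqref{env} reads
\begin{equation}
\Omega^2A_{\vartheta\vartheta}+A_{WW}-A+2A^3=0. \label{rip}
\end{equation}
On such functions, the proof of Lemma~\ref{l:eff} shows that $\Lambda_0=\cH+\Omega^2\partial_\vartheta^2:S^4_{r_0}\to S^2_{r_0}$ is an invertible operator plus one of finite rank. It is therefore Fredholm of index zero, also on each parity class.

Restrict to functions even in $\vartheta$ and $W$. At $\Omega=\sqrt3$, the kernel is spanned by $z_0\cos\vartheta$ and the range is its orthogonal complement. The operator $\partial_\Omega\Lambda_0$ maps $z_0\cos\vartheta$ to a nonzero multiple of itself, which is not in the range. These are the hypotheses of the Crandall--Rabinowitz theorem \cite{CR}. Since \eqref{rip} is analytic, that theorem gives an analytic branch. With $s=\sech W$, it has the form
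\[
A_*=s+\varrho s^2\cos\vartheta+\varrho^2(h_0+h_2\cos2\vartheta)+O(\varrho^3),\qquad \Omega^2=3+\lambda_2\varrho^2+O(\varrho^3).
\]
Indeed, solvability at second order excludes a linear term in $\Omega^2$, and leaves $\cH h_0=(\cH-12)h_2=-3s^5$. From $\cH s=4s^3$ and $\cH s^3=8s^3-6s^5$ we get $h_0=\frac12s^3-s$.

Put $I_n=\int s^n\rd W$. Since $12-\cH\ge9$, we have $\int s^5h_2\,\rd W\le I_{10}/3$. Solvability at third order gives
\[
\lambda_2I_4=12\int s^5h_0\,\rd W+6\int s^5h_2\,\rd W+\tfrac32I_8\le\tfrac{15}2I_8+2I_{10}-12I_6<0,
\]
because $I_{10}<I_8<I_6$. Thus $\dot\Omega:=\rd\Omega/\rd\varrho=\lambda_2\varrho/\sqrt3+O(\varrho^2)$ is negative for small $\varrho>0$.

Next we construct the two pairs. Let
\[
z=\partial_\vartheta A_*=-\varrho\big(z_0\sin\vartheta+O(\varrho)\big),\qquad
\tilde z=\dot\Omega^{-1}\partial_\varrho A_*=\dot\Omega^{-1}\big(z_0\cos\vartheta+O(\varrho)\big).
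\]
Differentiation of \eqref{rip} gives $\Lambda z=0$ and $\Lambda\tilde z+2\D_1z=0$. Similarly, $y=\partial_WA_*$ satisfies $\Lambda y=0$. On functions odd in both $\vartheta$ and $W$, the operator $\Lambda_0$ has no kernel, so $\Lambda$ is invertible there. Hence $\Lambda\tilde y=-2\D_1y$ has a solution $\tilde y=O(\varrho)$. Both pairs have constant zero and zero defects.

The envelope version of $\T_0$ is diagonal, by parity in $W$. Its entries are
\[
\langle y,y+2\D_1\tilde y\rangle=\langle y_0,y_0\rangle+O(\varrho),\qquad
\langle z,z+2\D_1\tilde z\rangle=3I_4/\lambda_2+O(\varrho),
\]
so it is invertible.

It remains to find a right inverse of $\cM^0$. For a modulation $f$ with modes in $|\Theta_{G,l}|\le2$, define
\[
p_1=-\frac{f\cos\vartheta}{\varrho\Omega},\qquad p_2=-\frac{\dot\Omega f\sin\vartheta}{\Omega}.
\]
These are modulations, since $2+\Omega\le4$. Using $\Lambda\tilde z=-2\D_1z$, we find
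\[
\cA_z^0(p_2+p_1')-\Lambda(p_1\tilde z)=\D_1(p_1z+p_2\tilde z)+p_1\D_1z+p_2\D_1\tilde z+p_2z .
\]
Up to $O(\varrho\|f\|)$ in $S^1$, the four terms on the right are $0$, $fz_0\cos^2\vartheta$, $fz_0\sin^2\vartheta$ and $0$. Consequently the map
\[
(h,p,f)\longmapsto\cM^0(h-p_1\tilde z,\ p,\ p_2+p_1')
\]
differs from $\Lambda_0h+py_0+fz_0$ by $O(\varrho)$ in operator norm. Lemma~\ref{l:eff} and a Neumann series give a right inverse of $\cM^0$ with norm at most $C/\varrho^2$, uniformly in $\epsilon$ and $r$.

\begin{thebibliography}{99}
\bibitem{PSK} D.~E. Pelinovsky, A.~A. Sukhorukov and Yu.~S. Kivshar, Bifurcations and stability of gap solitons in periodic potentials, Phys. Rev. E 70, 036618 (2004).
\bibitem{HAY} G. Hwang, T.~R. Akylas and J. Yang, Gap solitons and their linear stability in one-dimensional periodic media, Physica D 240 (2011).
\bibitem{DU} T. Dohnal and H. Uecker, Coupled mode equations and gap solitons for the 2D Gross--Pitaevskii equation with a non-separable periodic potential, Physica D 238 (2009).
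\bibitem{IW} B. Ilan and M.~I. Weinstein, Band-edge solitons, nonlinear Schr\"odinger/Gross--Pitaevskii equations and effective media, arXiv:1002.1986.
\bibitem{NAY} S.~D. Nixon, T.~R. Akylas and J. Yang, Exponential asymptotics for line solitons in two-dimensional periodic potentials, arXiv:1305.0532.
\bibitem{AW} P. Amenoagbadji and M.~I. Weinstein, Continuum honeycomb Schr\"odinger operators with incommensurate line defects, arXiv:2604.16712.
\bibitem{PV} P. Pol\'a\v cik and D.~A. Valdebenito, The existence of partially localized periodic-quasiperiodic solutions and related KAM-type results for elliptic equations on the entire space, arXiv:2008.08406.
\bibitem{Moser} J. Moser, A stability theorem for minimal foliations on a torus, Ergodic Theory Dynam. Systems 8 (1988).
\bibitem{SL} X. Su and R. de la Llave, KAM theory for quasi-periodic equilibria in 1-D quasiperiodic media, arXiv:1104.5274.
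\bibitem{DKW} M. del Pino, M. Kowalczyk and J. Wei, Concentration on curves for nonlinear Schr\"odinger equations, Comm. Pure Appl. Math. 60 (2007).
\bibitem{Eliasson} L.~H. Eliasson, Perturbations of stable invariant tori for Hamiltonian systems, Ann. Scuola Norm. Sup. Pisa 15 (1988).
\bibitem{Russmann} H. R\"ussmann, KAM iteration with nearly infinitely small steps in dynamical systems of polynomial character, Discrete Contin. Dyn. Syst. Ser. S 3 (2010).
\bibitem{Poschel} J. P\"oschel, KAM \`a la R, arXiv:0909.1015.
\bibitem{BS} M.~Sh. Birman and T.~A. Suslina, Second order periodic differential operators. Threshold properties and homogenization, St. Petersburg Math. J. 15 (2004).
\bibitem{Dancer} E.~N. Dancer, New solutions of equations on $\mathbb R^n$, Ann. Scuola Norm. Sup. Pisa 30 (2001).
\bibitem{ABIK} T. Akahori, Y. Bahri, S. Ibrahim and H. Kikuchi, Pitchfork bifurcation at line solitons for nonlinear Schr\"odinger equations on the product space $\mathbb R\times\mathbb T$, arXiv:2103.05887.
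\bibitem{KS} W. Kirsch and B. Simon, Comparison theorems for the gap of Schr\"odinger operators, J. Funct. Anal. 75 (1987).
\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971).
\end{thebibliography}

\end{document}
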